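# Cancellation on Phases: A Short Derivation of the Limiting Probabilities of Skip-Free, Unidirectional Quasi-Birth-Death Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doroudi, Fralix and Harchol-Balter expressed the limiting probabilities of a quasi-birth-death process with unidirectional phases as combinations of powers of scalar bases, with weights given by a finite linear system. We give a short proof of their theorem. The balance operator of each phase is a product of two first-order factors, and one factor can be cancelled because the probabilities tend to zero. One induction then gives the form of the solution, whether the bases are distinct, repeated or zero, and comparing coefficients gives the weights. We also correct a sign and a boundary case in the original statement, and we treat the patterns of repeated bases that were left open.

## 1. Introduction

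A *class $\mathbb M$ Markov chain* [2] is an irreducible, positive recurrent, continuous time Markov chain whose rates $q(x,x')$ have the following structure.

- The states form a finite set $\mathcal N$ together with the pairs $(m,j)$, where $0\le m\le M$ is the *phase* and $j\ge j_0$ is the *level*. We write $L_j$ for the set of pairs at level $j$.
- Rates within $\mathcal N$, and between $\mathcal N$ and $L_{j_0}$, are arbitrary. No other transitions involve $\mathcal N$.
- Within phase $m$, the level rises by one at rate $\lambda_m$. If $j>j_0$, it falls by one at rate $\mu_m$.
- For $i<m$ and $\Delta\in\{-1,0,1\}$, the chain moves from $(i,j)$ to $(m,j+\Delta)$ at rate $\alpha_{i,m}(\Delta)$, provided that $j+\Delta\ge j_0$. This rate is written $\alpha_i\langle m-i;\Delta\rangle$ in [2].

There are no other transitions. Let $\pi$ be the stationary distribution, and put $\alpha_m=\sum_{i>m}\sum_\Delta\alpha_{m,i}(\Delta)$ and $\nu_m=\lambda_m+\mu_m+\alpha_m$. Irreducibility gives $\nu_m>0$, so we may define

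$$
d_m=\frac{\nu_m+\sqrt{\nu_m^2-4\lambda_m\mu_m}}{2},\qquad r_m=\frac{\lambda_m}{d_m},\qquad \phi_m=\frac{\mu_m}{d_m}. \tag{1.1}
$$

The $r_m$ are the *bases* of [2], and $\phi_m$ is the quantity denoted there by $\phi_m(\alpha_m)$. Throughout, $0^0=1$.

The main theorem of [2], its Theorem 3, concerns chains whose nonzero bases are distinct. It states that

$$
\pi_{(m,j)}=\sum_{k=0}^m c_{m,k}\,r_k^{\,j-j_0}, \tag{1.2}
$$

and gives an explicit linear system for the weights $c_{m,k}$. Theorems 4 and 5 of [2] treat two patterns of repeated bases. We prove all three, with the necessary corrections indicated. Theorem numbers and comments on printed formulas refer to the arXiv text of [2]; we have not checked them against the journal version.

### 1.1. The clearing and matrix-geometric approaches

The proof in [2] starts from a cited identity that expresses $\pi$ through expected occupation times. It computes those times in an M/M/1 queue with clearings, using busy period transforms, hitting probabilities and renewal reward theory. It then evaluates convolution sums in four cases, according to which of $\lambda_m$ and $\mu_m$ vanish. Repeated bases require six further series identities. Selen and Fralix [9] follow the same route for a time-dependent priority model.

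As noted in [2], the form of the solution also follows from matrix-geometric theory [7]. That argument needs the existence theorem for the rate matrix, its triangularity, and the identification of its diagonal. Van Houdt and van Leeuwaarden [10] compute such triangular matrix solutions directly. Spectral expansion [6] works instead with the eigenvalues and eigenvectors of a matrix polynomial.

### 1.2. Our approach: cancellation on phases

Let $S$ shift the level by one. The balance equations of phase $m$ have the shape

$$
d_m(1-\phi_mS)(S-r_m)\,[\text{phase }m]=[\text{inflow from lower phases}].
$$

By induction, $\prod_{k<m}(S-r_k)$ annihilates the right side. The factor $1-\phi_mS$ is injective on sequences that tend to zero. Hence $\prod_{k\le m}(S-r_k)$ annihilates phase $m$.

This argument never solves an inhomogeneous equation, so it does not matter whether bases coincide or whether $\lambda_m$ or $\mu_m$ vanishes. About $\pi$, it uses only that it is a positive, summable solution of the balance equations. The complete proof of the main theorem is in Sections 3.1–3.3.

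### 1.3. Difference equations, generating functions, and other techniques

The ingredients are classical. Shift operators are a textbook tool for Markovian queues [4], annihilators are a textbook tool for difference equations [3], and our factorization is the Wiener–Hopf factorization of a killed nearest-neighbor walk.

The closest arguments we know treat particular models one phase at a time. Adan, van Leeuwaarden and Selen [1, Chapter 8] solve inhomogeneous second-order difference equations for a priority queue. Phung-Duc [8] analyzes the M/M/$c$ queue with setup times by generating functions. He evaluates at the small root of a quadratic, removes the corresponding factor, and expands in partial fractions. His removal of that factor is the transform counterpart of our Lemma 1.

Our simplification is to annihilate the inflow before cancelling. There is then no particular solution to construct and no unknown boundary term to eliminate.

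## 2. An example of a class $\mathbb M$ Markov chain

The following chain shows that the printed main theorem needs two corrections. Take $M=2$, $j_0=0$ and $\mathcal N=\{x\}$. Let

$$
\lambda_0=\alpha_{0,1}(1)=\alpha_{1,2}(1)=\mu_2=1,\qquad q(x,(0,0))=2,\qquad q(x,(1,0))=q((2,0),x)=1,
$$

with all other rates zero. The chain is irreducible, and its bases are $\tfrac12,0,0$. Its boundary balance equations are

$$
3\pi_x=\pi_{(2,0)},\qquad \pi_{(0,0)}=\pi_{(1,0)}=\pi_x,\qquad \pi_{(2,0)}=\pi_{(2,1)}.
$$

For $j\ge1$ the balance equations are

$$
2\pi_{(0,j)}=\pi_{(0,j-1)},\qquad \pi_{(1,j)}=\pi_{(0,j-1)},\qquad \pi_{(2,j)}=\pi_{(1,j-1)}+\pi_{(2,j+1)}.
$$

The normalized solution has $16\pi_x=1$ and the following values of $16\pi_{(m,j)}$.

| | $j=0$ | $j=1$ | $j\ge2$ |
|---|---|---|---|
| $m=0$ | $1$ | $1/2$ | $2^{-j}$ |
| $m=1$ | $1$ | $1$ | $2\cdot2^{-j}$ |
| $m=2$ | $3$ | $3$ | $8\cdot2^{-j}$ |

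**The sign.** Here $c_{1,0}=2c_{0,0}$, while the printed recursion gives $c_{0,0}/2$. Its factor $r_k^{\Delta}$ should be $r_k^{-\Delta}$, as it is at an earlier step of the proof in [2].

**The boundary.** Formula (1.2) would force $\pi_{(2,1)}=2\pi_{(2,2)}$, which is false. Phase 1 has base zero but can still raise the level, so it carries a boundary effect up by one level.

Call phase $k$ *rising* if $\lambda_k>0$ or if $\alpha_{k,m}(1)>0$ for some $m$. Put

$$
s=\#\{k:\ \text{phase } k\text{ is rising and }\lambda_k=0\}.
$$

We will show that it suffices to move $s$ levels into $\mathcal N$. This changes the description of the chain, but not the chain or its bases, so no chain is excluded from the theorem. We have $s=0$ whenever $\lambda_0,\dots,\lambda_{M-1}>0$, and in particular in the three chains drawn in Section 2 of [2].

## 3. Results

### 3.1. The key idea: cancelling a factor

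We work with real sequences indexed by $n\ge0$, and write $(Sf)(n)=f(n+1)$. Let $p_m(n)=\pi_{(m,j_0+n)}$. Each $p_m$ is positive and tends to zero. The balance equation at $(m,j_0+n+1)$ is

$$
\nu_mp_m(n+1)-\lambda_mp_m(n)-\mu_mp_m(n+2)=\sum_{i<m}\sum_\Delta\alpha_{i,m}(\Delta)\,p_i(n+1-\Delta).
$$

With $\chi_m(z)=\nu_mz-\lambda_m-\mu_mz^2$ and $a_{i,m}(z)=\sum_\Delta\alpha_{i,m}(\Delta)z^{1-\Delta}$, this reads

$$
\chi_m(S)\,p_m=\sum_{i<m}a_{i,m}(S)\,p_i. \tag{3.1}
$$

By (1.1), $d_m+\lambda_m\mu_m/d_m=\nu_m$, and so

$$
\chi_m(z)=d_m(1-\phi_mz)(z-r_m). \tag{3.2}
$$

Since $\nu_m\ge\lambda_m+\mu_m$, the square root in (1.1) is at least $|\lambda_m-\mu_m|$. Thus $d_m\ge\mu_m$, and $0\le\phi_m\le1$.

**Lemma 1.** *Let $f(n)\to0$. If $\chi_m(S)f\ge0$ termwise, then $(S-r_m)f\ge0$. If $\chi_m(S)f=0$, then $(S-r_m)f=0$.*

*Proof.* The sequence $y=(S-r_m)f$ tends to zero, and (3.2) gives $y(n)\ge\phi_my(n+1)$. Hence $y(n)\ge\phi_m^\ell\, y(n+\ell)\to0$ as $\ell\to\infty$. For the second claim, apply the first to $f$ and $-f$. ∎

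The right side of (3.1) is nonnegative, so the lemma gives $p_m(n)\ge r_m^np_m(0)$. Since $p_m(0)>0$ and $p_m(n)\to0$, every base satisfies $r_m<1$.

### 3.2. One recurrence for each phase

Let $P_m(z)$ be the product of the factors $z-r_k$ over the rising phases $k<m$.

**Theorem 1.** *In every class $\mathbb M$ Markov chain, $P_m(S)(S-r_m)\,p_m=0$ for all $m$.*

*Proof.* Assume the claim for all $i<m$, which is vacuous when $m=0$. For each such $i$, the polynomial $P_m(z)a_{i,m}(z)$ is divisible by $P_i(z)(z-r_i)$. Indeed, if $i$ is rising, this product divides $P_m$. If not, $P_i$ divides $P_m$, and $z-r_i=z$ divides $a_{i,m}$.

Applying $P_m(S)$ to (3.1) therefore gives $\chi_m(S)P_m(S)p_m=0$. Now use Lemma 1 with $f=P_m(S)p_m$. ∎

### 3.3. The case of distinct nonzero bases

**Theorem 2** (Theorem 3 of [2], corrected). *Consider any class $\mathbb M$ Markov chain whose nonzero bases are distinct. If $s>0$, first replace $j_0$ by $j_0+s$, moving the lower levels into $\mathcal N$. Then*

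$$
\pi_{(m,j)}=\sum_{k=0}^m c_{m,k}\,r_k^{\,j-j_0}\qquad(0\le m\le M,\ j\ge j_0).
$$

*The $M(M+5)/2+|\mathcal N|+2$ quantities $c_{m,k}$, $\pi_{(m,j_0)}$ and $\pi_x$ $(x\in\mathcal N)$ satisfy the following $M(M+5)/2+|\mathcal N|+3$ linear equations:*

$$
c_{m,k}=\frac{r_kr_m\sum_{i=k}^{m-1}\sum_\Delta c_{i,k}\,\alpha_{i,m}(\Delta)\,r_k^{-\Delta}}{\lambda_m(r_k-r_m)(1-\phi_mr_k)}\qquad(k<m;\ r_k,r_m>0), \tag{3.3a}
$$

$$
c_{m,k}=\frac{\sum_{i=k}^{m-1}\sum_\Delta c_{i,k}\,\alpha_{i,m}(\Delta)\,r_k^{-\Delta}}{\mu_m(1-r_k)+\alpha_m}\qquad(k<m;\ r_k>r_m=0), \tag{3.3b}
$$

$$
c_{m,k}=0\qquad(k<m;\ r_k=0), \tag{3.3c}
$$

$$
c_{m,m}=\pi_{(m,j_0)}-\sum_{k<m}c_{m,k}\qquad(0\le m\le M), \tag{3.3d}
$$

$$
\pi_x\sum_{x'\ne x}q(x,x')=\sum_{x'\ne x}\pi_{x'}\,q(x',x)\qquad(x\in\mathcal N\cup L_{j_0}), \tag{3.3e}
$$

$$
1=\sum_{x\in\mathcal N}\pi_x+\sum_{m=0}^M\sum_{k=0}^m\frac{c_{m,k}}{1-r_k}. \tag{3.3f}
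$$

*In (3.3e), each $\pi_{(i,j_0+1)}$ stands for $\sum_{k\le i}c_{i,k}r_k$.*

*Proof.* The polynomial $P_m$ contains the factor $z$ at most $s$ times, and raising $j_0$ by $s$ replaces $p_m$ by $S^sp_m$. After this replacement, (3.1) still holds, and Theorem 1 gives

$$
(S-r_m)\prod_{k<m,\ r_k>0}(S-r_k)\;p_m=0.
$$

The roots of this recurrence are distinct. The corresponding sequences $g_k(n)=r_k^n$ are therefore linearly independent, being eigenvectors of $S$ with distinct eigenvalues. Their number equals the order of the recurrence, so they span its solutions. Thus $p_m=\sum_{k\le m}c_{m,k}g_k$, with (3.3c) holding. Setting $n=0$ gives (3.3d).

For $k<m$ with $r_k>0$, compare the coefficients of $g_k$ in (3.1):

$$
c_{m,k}\,d_m(1-\phi_mr_k)(r_k-r_m)=r_k\sum_{i=k}^{m-1}\sum_\Delta c_{i,k}\,\alpha_{i,m}(\Delta)\,r_k^{-\Delta}. \tag{3.4}
$$

The multiplier on the left is nonzero, since $r_k\ne r_m$ and $\phi_mr_k<1$. If $r_m>0$, then $d_m=\lambda_m/r_m$, and (3.4) is (3.3a). If $r_m=0$, then $d_m=\mu_m+\alpha_m$, and (3.4) is (3.3b). Finally, (3.3e) lists the remaining balance equations, and (3.3f) says that $\pi$ has total mass one. ∎

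This completes the proof of the main theorem. The rest of the paper derives the companion results and some complements.

### 3.4. The case of a single repeated base

For $r>0$, define

$$
e_k(n)=\binom{n-1+k}{k}r^n,\qquad \Omega_m=\frac{1}{d_m(1-r_m\phi_m)},\qquad W_{i,k}(t)=\sum_{u=k}^{i}\frac{r\,c_{i,u}}{(1-rt)^{u+1-k}}.
$$

Note that $e_0(0)=1$ and $e_k(0)=0$ for $k\ge1$. We set $c_{i,k}=0$ for $k>i$.

**Theorem 3** (Theorem 4 of [2]). *If $r_0=\dots=r_m=r>0$, then $p_m=\sum_{k\le m}c_{m,k}e_k$, where $c_{m,0}=\pi_{(m,j_0)}$ and, for $1\le k\le m$,*

$$
c_{m,k}=\sum_{i<m}\sum_\Delta\alpha_{i,m}(\Delta)\left[\Omega_m\phi_m^{1+\Delta}W_{i,k}(\phi_m)+\Omega_mr^{-\Delta}c_{i,k-1}-\frac{\mathbf 1_{\{\Delta=1\}}}{\lambda_m}c_{i,k}\right].
$$

For $k=m$, the statement in [2] has $r^{\Delta}$, while its proof has the correct $r^{-\Delta}$. The assumption $\mu_m>0$ made there is not needed.

*Proof.* By Theorem 1, $(S-r)^{m+1}p_m=0$. So $p_m(n)$ is $r^n$ times a polynomial of degree at most $m$, which means that $p_m$ lies in $V=\operatorname{span}(e_0,\dots,e_m)$. The same applies to each lower phase. Setting $n=0$ gives $c_{m,0}$.

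Define $D$ on $V$ by $De_k=e_{k-1}$ and $De_0=0$. Pascal's rule says that $S(1-D)=r$, so $S$ has the inverse $T=(1-D)/r$ on $V$. For $rt\ne1$ we have the finite expansion

$$
(T-t)^{-1}=\sum_{\ell\ge0}\frac{rD^\ell}{(1-rt)^{\ell+1}}.
$$

Thus $W_{i,k}(t)$ is the coefficient of $e_k$ in $(T-t)^{-1}p_i$. Multiplying (3.1) by $T^2$ gives

$$
d_m(T-\phi_m)(1-r_mT)\,p_m=\sum_{i<m}\sum_\Delta\alpha_{i,m}(\Delta)\,T^{1+\Delta}p_i. \tag{3.5}
$$

Whenever $r_m>0$, matching residues and the value at infinity gives

$$
\frac{t^{1+\Delta}}{d_m(t-\phi_m)(1-r_mt)}=\frac{\Omega_m\phi_m^{1+\Delta}}{t-\phi_m}+\frac{\Omega_mr_m^{-\Delta}}{1-r_mt}-\frac{\mathbf 1_{\{\Delta=1\}}}{\lambda_m}. \tag{3.6}
$$

Multiply (3.6) by $1-r_mt$ and put $t=T$. Since $1-r_mT=D$, equation (3.5) becomes

$$
Dp_m=\sum_{i<m}\sum_\Delta\alpha_{i,m}(\Delta)\left[\Omega_m\phi_m^{1+\Delta}D(T-\phi_m)^{-1}+\Omega_mr^{-\Delta}-\frac{\mathbf 1_{\{\Delta=1\}}}{\lambda_m}D\right]p_i.
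$$

Now take the coefficient of $e_{k-1}$. ∎

### 3.5. The case in which only the last base differs

**Theorem 4** (Theorem 5 of [2]). *Suppose that $r_0=\dots=r_{M-1}=r>0$ and $0<r_M\ne r$. Theorem 3 describes the phases $m<M$, and*

$$
p_M(n)=\sum_{k<M}c_{M,k}e_k(n)+c_{M,M}r_M^n.
$$

*Here $c_{M,M}=\pi_{(M,j_0)}-c_{M,0}$ and, for $0\le k<M$,*

$$
c_{M,k}=\sum_{i<M}\sum_\Delta\alpha_{i,M}(\Delta)\left[\Omega_MW_{i,k}(1)-\frac{\Omega_M}{r_M^{1+\Delta}}W_{i,k}(1/r_M)-\frac{\mathbf 1_{\{\Delta=1\}}}{\lambda_M}c_{i,k}\right].
$$

The formula printed in [2] omits the last term when $k=0$.

*Proof.* By Theorem 1, $(S-r)^M(S-r_M)p_M=0$. Hence $p_M=v+c_{M,M}g_M$ with $v\in\operatorname{span}(e_0,\dots,e_{M-1})$. Setting $n=0$ gives $c_{M,M}$.

Since $\chi_M(S)g_M=0$, equation (3.5) holds for $m=M$ with $v$ in place of $p_M$. Also, $\alpha_M=0$ gives $d_M=\max(\lambda_M,\mu_M)$, so $r_M<1$ forces $\phi_M=1$. Both $T-1$ and $1-r_MT$ are invertible, because the only eigenvalue of $T$ is $1/r$. Solve (3.5) for $v$, apply (3.6) with $t=T$, and take the coefficient of $e_k$. ∎

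In Theorems 3 and 4, as in [2], the boundary balance equations and the normalization complete the system.

## 4. Extending the scope of the argument

### 4.1. The original boundary level, and uniqueness

We now determine exactly when $j_0$ can be left unchanged, and we check that the linear system determines $\pi$. Put

$$
\varepsilon_m=\sum_{k<m,\ r_k=0}c_{k,k}\,\alpha_{k,m}(1).
$$

These expressions vanish identically when $s=0$.

**Proposition 1.** *Suppose the nonzero bases are distinct. Without changing $j_0$, compute the $c_{m,k}$ from the probabilities $\pi_{(m,j_0)}$ by (3.3a)–(3.3d). The conclusions of Theorem 2 hold at this $j_0$ if and only if every $\varepsilon_m$ is zero. In that case, the system (3.3) together with the equations $\varepsilon_m=0$ has exactly one solution.*

*Proof.* For any weights satisfying (3.3a)–(3.3c), let $\tilde p_m=\sum_{k\le m}c_{m,k}g_k$. By (3.4) and $\chi_m(r_m)=0$,

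$$
\sum_{i<m}a_{i,m}(S)\tilde p_i-\chi_m(S)\tilde p_m=(\varepsilon_m,0,0,\dots). \tag{4.1}
$$

This proves necessity. For sufficiency, suppose that $\varepsilon_m=0$ and that $\tilde p_i=p_i$ for $i<m$. Then $f=p_m-\tilde p_m$ tends to zero and satisfies $\chi_m(S)f=0$ and $f(0)=0$. Lemma 1 gives $f=0$, and induction gives (1.2). Equations (3.3e) and (3.3f) follow as before.

By (4.1), any solution of the enlarged system defines an absolutely summable solution of all the balance equations, with total mass one. Let $w$ be its difference from $\pi$. The generator $Q$ is bounded, so $K=I+Q/\Lambda$ is an irreducible stochastic matrix for large $\Lambda$, and $w=wK$.

Then $|w|\le|w|K$, with equality because both sides have the same sum. Hence $w^+$ and $w^-$ are both invariant, and each is either zero or everywhere positive. They have disjoint supports and equal sums, so $w=0$. The weights are then fixed by (3.3a)–(3.3d). ∎

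### 4.2. Chains with arbitrary bases

Other patterns of repeated bases are left untreated in [2]. Theorem 1 handles all of them if we use Newton's divided differences of $z^n$ as a basis. These are the sequences defined by

$$
h_0=g_0,\qquad h_k(0)=0,\qquad Sh_k=r_kh_k+h_{k-1}\quad(k\ge1). \tag{4.2}
$$

**Theorem 5.** *In every class $\mathbb M$ Markov chain, with $j_0$ unchanged, $p_m=\sum_{k\le m}b_{m,k}h_k$. Given the lower phases, use (4.2) to write the right side of (3.1) as $\sum_{k<m}f_kh_k$. Then the weights are obtained from*

$$
y_m=0,\qquad y_k=\frac{f_k+\mu_my_{k+1}}{d_m-\mu_mr_k}\qquad(k=m-1,\dots,0),
$$

$$
b_{m,0}=\pi_{(m,j_0)},\qquad b_{m,k+1}=y_k+(r_m-r_k)b_{m,k}\qquad(k=0,\dots,m-1).
$$

*Proof.* The operator $\prod_{k\le m}(S-r_k)$ has an $(m+1)$-dimensional kernel. This kernel contains $p_m$ by Theorem 1, and it contains $h_0,\dots,h_m$ by (4.2). The latter are independent, since the first nonzero term of $h_k$ is $h_k(k)=1$. This gives the expansion, and $n=0$ gives $b_{m,0}$.

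By (4.2), $(S-r_m)p_m=\sum_{k<m}y_kh_k$ with $y_k=b_{m,k+1}+(r_k-r_m)b_{m,k}$. By (3.1) and (3.2), $(d_m-\mu_mr_k)y_k-\mu_my_{k+1}=f_k$. Finally, $d_m-\mu_mr_k=d_m(1-\phi_mr_k)>0$. ∎

For the normalization, (4.2) gives $\sum_nh_k(n)=\prod_{u\le k}(1-r_u)^{-1}$.

## 5. Conclusion

The solution form for class $\mathbb M$ chains rests on two facts. Each phase receives inflow above the boundary only from itself and from lower phases, and one factor of its balance operator can be cancelled on sequences that tend to zero. Together they give a homogeneous scalar recurrence for each phase. The three main results of [2], and their extension to arbitrary bases, follow by writing the solutions of that recurrence in a suitable basis.
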